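\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\w}{{\bf W}}
\newcommand{\qi}{{\bf i}}
\newcommand{\qj}{{\bf j}}
\newcommand{\qk}{{\bf k}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Classification of (2,2) Compactifications by Free Fermions:\\
Twists of All Orders and a Three Generation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a (2,2) compactification by free fermions with three generations
and no antigenerations. Its superconformal algebra is explicit and its
boundary conditions do not commute. We also extend to all orders the
Abel--Scheich classification of left--right symmetric $N=1$ models with the
simplest supersymmetry vector. With one twist only two spectra are
superconformal, and their three generation model is not among them. With any
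number of twists the net generation number is a multiple of six.
\end{abstract}

A classification of string vacua should tell us which spectra a given
construction can produce, and in particular whether it can produce three
generations. For $(2,2)$ vacua the most economical answer would be
$(n_{gen},n_{agen})=(3,0)$, that is, three {\bf 27}'s of $E_6$ and no
$\overline{\bf 27}$. Such a spectrum occurs in $(0,2)$ models \cite{kachru},
but the established $(2,2)$ examples all have antigenerations. Gepner's
solvable model has six \cite{gepner3}. The smallest number we know of is one,
on the Calabi--Yau manifolds of Braun, Candelas and Davies \cite{BCD} (see
ref.\cite{CCM} for a survey).

For free fields \cite{KLT,ABK} even a net number of three has been hard to
obtain. It does not occur for the $Z_2\times Z_2$ orbifolds classified in
refs.\cite{DF,DW}. The computer searches of fermionic models in
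refs.\cite{KLS,ABMP}, which include asymmetric twists, found only multiples of
six. The same pattern was observed for most symmetric non-abelian orbifolds
\cite{FRV}.

The apparent exception is the survey of Abel and Scheich \cite{AS}. They
scanned left--right symmetric models of complex fermions with one twist, up to
order 20 and in part up to order 40. They found 95 spectra, one of which is
$(3,0)$. The $(2,2)$ structure was inferred from the spectrum, world-sheet
supersymmetry being imposed through a triplet constraint on the phases. We
shall see that this constraint is not sufficient.

In this letter we first decide which $N=1$ models of that kind are
superconformal, for the simplest supersymmetry vector and with no bound on the
order or on the number of twists. One twist gives only $(27,3)$ and $(25,1)$,
and any number of twists gives $n_{gen}-n_{agen}=0$ mod 6. We then allow
boundary conditions which do not commute, and construct a $(2,2)$ model with
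spectrum $(3,0)$. To our knowledge it is the first consistent $(2,2)$ vacuum
with this spectrum in any scheme. Its construction does not depend on the
classification.

\bigskip

Let us recall the models of ref.\cite{AS}. On each side there are nine internal
complex fermions $(\rho_r,\sigma_r,\psi_r)$, $r=1,2,3$. We take the simplest
supersymmetry vector $\w_1$, with internal part $(0\,0\,\frac12)^3$, and its
reflection $\w_2$. This choice accounts for 79 of the 84 spectra with $N=1$
listed there, including $(3,0)$. The basic vectors then contain a combination
$\gamma$ which changes the sign of all $\rho_r,\sigma_r$ on both sides. One adds
symmetric twist vectors
\be
\w=\left[\,(0)\,(a_r\,b_r\,c_r)\ \big|\ (a_r\,b_r\,c_r)\,(0)^5(0)^8\,\right].
\ee
They generate a finite abelian group $A$, and we regard $a_r,b_r,c_r$ as
characters of $A$ with values mod 1. After conjugating some of the $\psi_r$ if
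necessary, $N=1$ space-time supersymmetry requires
\be
c_1+c_2+c_3=0,\qquad c_r\neq0 . \label{su3}
\ee

Let $\Delta$ be the difference of the left and right fermion charge vectors of
a state in the sector $\alpha$. The state is kept if
\be
\beta\cdot\Delta=\kappa(\beta,\alpha)\quad\mbox{mod }1 \label{proj}
\ee
for all $\beta$ in the group generated by $A$ and $\gamma$. The bilinear form
$\kappa$ is given by the structure constants, and for symmetric vectors modular
invariance implies $\kappa(\alpha,\beta)=-\kappa(\beta,\alpha)$ \cite{KLT}. We
allow any such $\kappa$. The lowest Ramond weight in a sector is
\be
E=\frac12\sum_r\left(|a_r|^2+|b_r|^2+(\tfrac12-|c_r|)^2\right), \label{E}
\ee
where $|\cdot|$ is the distance to the nearest integer.

A $(2,2)$ model must have on each side an $N=2$ algebra of central charge 9.
Its $U(1)$ current is the one appearing in the gravitino vertex or in $E_6$,
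here $J=\sum\bar\psi_r\psi_r$ \cite{BDFM,gepner}. Generations and
antigenerations correspond to Ramond ground states, $L_0=\tilde L_0=\frac38$,
with $(J_0,\tilde J_0)=(\frac12,\frac12)$ and $(\frac12,-\frac12)$
respectively. Tildes denote right movers, and we identify spectra which differ
by the sign of $\tilde J$. With $(-1)^F=e^{i\pi(J_0-\tilde J_0)}$ the index is
$\chi=2(n_{gen}-n_{agen})$.

The triplet constraint $a_r+b_r+c_r=0$ makes
$i\sum\rho_r\sigma_r\psi_r+{\rm h.c.}$ invariant. However each term is a vertex
operator $e^{i\sqrt3\phi}$, which generates an algebra of central charge 1. The
sum therefore has central charge 3 and is not a supercurrent for the full
theory. The failure can be seen directly in the three generation model, no.~83
of ref.\cite{AS}, whose twist is
$(0\,\frac17\,\frac67)(0\,\frac27\,\frac57)(\frac17\,\frac27\,\frac47)$. Its
lowest twisted state has $\Delta=0$ and survives Eq.(\ref{proj}), since the
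twist has odd order. Its weight is $E=\frac{75}{392}$, whereas any supercurrent
would imply $E\geq\frac38$.

We now find the correct condition. Since the twists are symmetric, all
holomorphic fields lie in the untwisted sector. They are $A$-invariant and even
in $\rho,\sigma$. The general such field of weight $\frac32$ and charge 1 is
\be
G^+=\sum\psi_r\bar P_r+\sum f_{rr'r''}\,\psi_r\psi_{r'}\bar\psi_{r''}
+\sum d_r\,\partial\psi_r ,
\ee
where the $P_r$ are complex combinations of the $SO(12)$ currents bilinear in
$\rho,\sigma$ and their conjugates. The weight of $\psi_r$ is half its charge,
so it is a chiral primary. Hence $G^+$ has no pole with $\psi_r$ and no double
pole with $\bar\psi_r$, which gives $f=d=0$.

The simple poles in $G^+G^+$ and $G^+G^-$ now contain
$\psi_r\psi_{r'}[\bar P_r,\bar P_{r'}]$ and
$\psi_r\bar\psi_{r'}[\bar P_r,P_{r'}]$. The $N=2$ algebra has no such terms, so
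these brackets vanish. The algebra also shows that the six states
$G^-_{-1/2}\psi_r$ and $G^+_{-1/2}\bar\psi_r$ are orthogonal and non-zero. Thus
$P_r,\bar P_r$ span a Cartan subalgebra of $SO(12)$, and $P_r$ transforms like
$\psi_r$. Conversely, any such currents give the usual free $N=2$ algebra. We
conclude that {\em a model is $(2,2)$ if and only if $A$ permutes six
orthogonal planes in the space of the twelve real components of $\rho,\sigma$,
and acts on their rotation generators with the characters
$\pm c_1,\pm c_2,\pm c_3$.}

This is the condition that the boundary conditions be automorphisms of an
$SU(2)^6$ supercurrent, familiar from refs.\cite{ABKW,AB,DLNR}. Cleaver used it
to show that only $Z_2$, $Z_4$ and $Z_8$ twists are compatible with $N=1$
\cite{cleaver}. The argument above shows that no other realisation of the
algebra is available to the models of ref.\cite{AS}.

Consider one orbit of planes, and let $K$ be the group of characters which are
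trivial on its stabiliser. The characters of its rotation generators form a
coset $\delta+K$ with $2\delta\in K$. Since no $c_r$ vanishes, $\delta\notin K$,
so the stabiliser contains a reflection of the plane. Being abelian, it acts on
the plane by two signs. The real fermions of the orbit therefore carry the
characters
\be
(\eta+K)\cup(\eta+\delta+K),\qquad 2\eta\in K . \label{orbit}
\ee

We shall also need the index of an orbifold by a cyclic group
$\langle\theta\rangle$ of order $M$ \cite{DHVW}. Modular transformations reduce
every pair of boundary conditions to an untwisted trace, so
\be
\chi=\frac1M\sum_{l,m=1}^M I\big(\theta^{\gcd(l,m,M)}\big),\qquad
I(\theta)=\tr\,(-1)^F\theta . \label{chi}
\ee
The trace runs over the Ramond ground states of the parent theory. The zero
modes of $\psi_r$ contribute a factor $4\sin^2\pi c_r$ to it.

For one twist the orbits are cycles. A cycle of length $l$ has characteristic
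polynomial $X^l+1$ on the generators and $X^{2l}-1$ on the fermions. Phases of
complex fermions have determinant $+1$ as real matrices, so the number of cycles
is even. The possibilities are
\[
\begin{array}{c|cccccc}
\mbox{lengths}&111111&3111&33&51&2211&42\\ \hline
|c_r|&\frac12\frac12\frac12&\frac16\frac12\frac12&\frac16\frac16\frac12&
\frac1{10}\frac3{10}\frac12&\frac14\frac14\frac12&\frac18\frac38\frac14
\end{array}
\]
and only the last two can satisfy Eq.(\ref{su3}). Up to relabelling and
conjugation of fermions they are
\be
\begin{array}{lll}
M=4:& c=(\frac14,\frac14,\frac12),&
\{a_r,b_r\}=\{0,0,\frac12,\frac12,\frac14,\frac14\},\\[4pt]
M=8:& c=(\frac18,\frac58,\frac14),&
\{a_r,b_r\}=\{0,\frac12,\frac14,\frac14,\frac18,\frac38\}.
\end{array} \label{two}
\ee
Eq.(\ref{chi}) gives $\chi=12\cdot16/4=48$ and
$\chi=(48\cdot4+12\cdot16)/8=48$.

An antigeneration needs a periodic $\psi_r$. The untwisted sector gives one for
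each ordered pair with $c_r+c_{r'}=0$, that is one for $M=4$ and none for $M=8$.
By Eq.(\ref{E}) the only other candidate is the sector $\frac M2\w$, in which
$\psi_3$ and the last two fermions in Eq.(\ref{two}) are periodic. The charge
differences $\Delta_1,\Delta_2$ of these two fermions each run over $-1,0,0,1$.
Since $M/2$ is even, $\kappa$ drops out of Eq.(\ref{proj}), which requires
$\Delta_1+\Delta_2$ to be even and
\be
\tfrac14(\Delta_1+\Delta_2)+\tfrac12=0\quad(M=4),\qquad
\tfrac18(\Delta_1+3\Delta_2)+\tfrac14=0\quad(M=8)
\ee
mod 1. There are two solutions and one solution respectively. Thus {\em with one
twist of any order the only superconformal $N=1$ spectra are $(27,3)$ and
$(25,1)$.} The first twist is that of model no.~30 of ref.\cite{AS}. The second
can be written in triplet form as
$(\frac12\frac38\frac18)(\frac14\frac18\frac58)(0\frac34\frac14)$. The other 77
spectra cannot be realised in this class.

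Now let $A$ be arbitrary. We perform the orbifold in two stages, the second of
them cyclic. If the first stage is by the kernel $A_0$ of $c_3$, then $\psi_3$
remains free. The Ramond ground states at that stage are the product of its four
zero mode states with a space $H$, of dimension $d$ say.

Suppose first that one of the characters, say $c_3$, has order two. Then
Eq.(\ref{chi}) gives $\chi=6\,\tr_H(-1)^F\theta$, and the operator in the trace
has eigenvalues $\pm1$. The states of $H$ are labelled by non-zero charge
vectors, which come in opposite pairs. So $d$ is even and $\chi$ is a multiple
of 12.

Otherwise each coset $\delta+K$ has even size, since it is closed under
negation. It cannot have size six, because three of its elements never add up to
zero. Hence $|K|$ is 2 or 4, and every $c_r$ has order 4 or 8. If one has order
8, its coset is $\{\pm\delta,\pm3\delta\}$ and the remaining pair is
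$\pm2\delta$. We then divide first by the common kernel of the $c_r$. This
leaves only the zero mode states of the $\psi_r$ as ground states, and
Eq.(\ref{chi}) gives $\chi=48$ as before.

In the remaining case all $c_r$ have order four, so the $2c_r$ are distinct. A
coset $\{\pm c_1,\pm c_2\}$ is impossible, since a group of order four cannot
contain $2c_1$, $2c_2$ and $c_3$. There are thus three orbits, with
$K=\{0,2c_r\}$. By Eq.(\ref{orbit}) they carry the characters
$\eta_r$, $\eta_r+2c_r$, $\eta_r\pm c_r$, where we may take $2\eta_r=0$. For
complex fermions each real character occurs an even number of times, so the
three pairs $\{\eta_r,\eta_r+2c_r\}$ are the sides of a triangle. The phases of
$\rho,\sigma$ are therefore, up to sign,
\be
\eta+2c_r,\qquad \eta+c_r-c_{r'}\quad(r<r'),\qquad 2\eta=0 .
\ee
It follows that $A_0$ and $\gamma$ generate $Z_4\times Z_2$. The generator $\tau$
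of $Z_4$ can be taken to have $c=(\frac14,-\frac14,0)$ and
$\{a_r,b_r\}=\{0,0,0,\frac12,\frac14,\frac14\}$.

By Eq.(\ref{E}) only the sectors $0$, $\pm\tau$ and $2\tau$ contribute to $H$.
In the sectors $0$ and $2\tau$ the form $\kappa$ drops out, and there are two
periodic fermions on which $\tau$ has phase $\pm\frac14$. Each of these sectors
keeps six of its sixteen states. In the conjugate sectors $\pm\tau$ there is one
periodic fermion, and the projections see only the parity of its charge
difference. They keep two states each or none. So $d$ is 12 or 16, and
$(-1)^F=1$ on $H$. If $d_+$ is the dimension of the $\theta$-invariant part of
$H$, Eq.(\ref{chi}) gives
\be
\chi=6\,\tr_H\theta+3\,\tr_H\theta^2=12d_+-3d ,
\ee
again a multiple of 12. This proves that {\em for any number of symmetric twists
and any structure constants, the net number of generations of a $(2,2)$ model in
this class is a multiple of six.}

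\bigskip

To obtain three generations we must therefore leave this class. We shall use an
asymmetric orbifold \cite{NSV} by a non-abelian group. As in ref.\cite{ABMP},
chiral twists will remove untwisted states and shifts will make twisted sectors
massive. The starting point is the product of a two-torus with the K3 model of
Gaberdiel, Taormina, Volpato and Wendland \cite{GTVW}. Its symmetries were
described in terms of quaternion units by Harvey and Moore \cite{HM}.

Arrange the eighteen real fermions of each side into four quaternions
$\psi,y,w,x$ and one complex fermion $\lambda$. We sum over the left--right
symmetric sign changes of $(\psi,y)$, of $(y,w)$ and of $x$. The quaternions then
give eight copies of $SU(2)$ at level one, acting by
\be
\psi\to u_1\psi\bar u_2,\qquad y\to u_3y\bar u_4,\qquad
w\to u_5w\bar u_6,\qquad x\to u_7x\bar u_8
\ee
with unit quaternions $u_n$, and likewise on the right. The supercurrent is
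\be
T_F=i\sum_{a=0}^3\psi^ay^aw^a+\lambda^1P_7+\lambda^2P_8 . \label{TF}
\ee
Here $a$ labels the components along $1,\qi,\qj,\qk$, the $\lambda^{1,2}$ are the
real components of $\lambda$, and $P_{7,8}$ are the normalised currents along
$\qk$ in the last two $SU(2)$'s. This is the supercurrent of six free
superfields, so it has central charge 9. It extends to an $N=2$ algebra with
$J_0=Q+q$, where $q$ is the charge of $\lambda$ and $Q$ is the fermion number of
$\psi$ for the complex structure $u_1=\qj$. We fix signs so that $u_1=\qj$ acts
as $e^{-i\pi Q/2}$ and $\tilde u_1=\qj$ acts as $e^{i\pi\tilde Q/2}$.

Let $\ell_n=0,1$ denote the vacuum and doublet representations of the $n$th
factor. The spectrum \cite{GTVW} consists of all representations with
$\tilde\ell_n=\ell_n$, together with their images under the first term of $T_F$,
which have $\tilde\ell_n\neq\ell_n$ for all $n\leq6$. The Ramond sector is the
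one in which $\ell_1+\dots+\ell_6$ is odd and $q,\tilde q$ are half-odd. Let
$\Pi$ be the exchange of the factors $3\leftrightarrow4$ and $5\leftrightarrow6$
on both sides. On the fermions it is the conjugation $y\to\bar y$, $w\to\bar w$.

The model is the orbifold by three elements, written as
$[\,u_1,\dots,u_8\,|\,\tilde u_1,\dots,\tilde u_8\,]$:
\be
\begin{array}{l}
g=[\,\qj,\qj;\ \qj,\qj;\ 1,1;\ \qi,\qi\ |\ \qj,\qj;\ \qj,\qj;\ 1,1;\ \qi,\qi\,]
\ e^{i\pi(q-\tilde q)},\\[3pt]
s=[\,1,\qi;\ -\qi,-1;\ \qj,\qk;\ \qk,-1\ |\ 1,\qi;\ \qi,1;\ \qj,\qk;\ \qk,1\,],
\\[3pt]
h=[\,\qj,-\qj;\ \qj,\qj;\ 1,-1;\ \qj,\qj\ |\ 1,1;\ 1,1;\ 1,1;\ \qk,\qk\,]
\ \Pi\ e^{i\pi q}.
\end{array} \label{gens}
\ee
We have to show that they preserve the algebra, find the group which they
generate, prove that it has no anomaly, and count the ground states.

On either side $s$ sends the basis $(1,\qi,\qj,\qk)$ to
\[
(-\qi,1,\qk,-\qj),\qquad(\qi,-1,\qk,-\qj),\qquad(-\qi,-1,\qk,\qj)
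\]
for $\psi$, $y$ and $w$ respectively. The three permutations agree and the signs
multiply to $+1$ in each position. The other generators act by the signs
\be
\begin{array}{l|ccc}
&\psi&y&w\\ \hline
g&(+-+-)&(+-+-)&(++++)\\
h,\mbox{ left}&(-+-+)&(++-+)&(-+++)\\
h,\mbox{ right}&(++++)&(+---)&(+---)
\end{array} \label{signs}
\ee
whose products are again $+1$. In addition $\lambda$ changes sign exactly when
$u_7$ and $u_8$ anticommute with $\qk$, and $u_1$ always commutes with $\qj$.
Hence $T_F$ and $J$ are invariant on both sides, and so are both $N=2$ algebras.

Because $T_F$ is invariant, it suffices to check relations on the states with
$\tilde\ell_n=\ell_n$. There an element with entries $\pm1$ acts as
$\prod(u_n\tilde u_n)^{\ell_n}$. The elements $g^2$, $s^2$ and the commutators of
$g$ with $s$ and $h$ have entries $\pm1$ which agree on the two sides, so they
are trivial. Also
\be
h^2=(-1)^{\ell_1+\dots+\ell_6}\,e^{2\pi iq}=1 .
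\ee
For $s'=hsh^{-1}$ and $z=ss'=(sh)^2$ one finds
\be
\begin{array}{l}
s'=[\,1,-\qi;\ -1,\qi;\ \qk,\qj;\ -\qk,-1\ |\ 1,\qi;\ 1,\qi;\ \qk,\qj;\ \qk,1\,],
\\[3pt]
z=[\,1,1;\ \qi,-\qi;\ \qi,-\qi;\ 1,1\ |\ 1,-1;\ \qi,\qi;\ \qi,-\qi;\ -1,1\,],
\end{array} \label{sz}
\ee
so that $z^2=1$. Thus $s$ and $h$ generate the dihedral group $D_4$ of order
eight, and the full group is ${\cal G}=D_4\times Z_2$, with $g$ generating $Z_2$.

The group acts without any extension in both the Neveu--Schwarz and the Ramond
sector. It is therefore a symmetry of the bosonic theory obtained by summing over
the common spin structure. The obstruction to forming the orbifold, at any genus,
is a class $\omega\in H^3({\cal G},U(1))$. Its restriction to the cyclic group
generated by an element of order $n$ vanishes if and only if the spins in the
corresponding twisted sector are multiples of $1/n$ \cite{FV,DWit}. It is enough
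to test one state. All our orders are even, so this may be any Neveu--Schwarz
state, whether bosonic or fermionic.

The test is carried out in table 1 for all non-trivial conjugacy classes.
Elements without $\Pi$ are shifts of the bosonised charges, and we use the
shifted vacuum. An entry $1$ contributes weight 0, an imaginary entry
$\frac1{16}$, an entry $-1$ contributes $\frac14$, and a sign change of $\lambda$
contributes $\frac18$.

For elements with $\Pi$ we use the fermions. An eigenvalue $-1$ contributes
$\frac1{16}$ and a pair $\pm i$ contributes $\frac1{32}$. The matrices of these
elements have the same order $n$ as the elements themselves, so excitations and
projections do not change the spin mod $1/n$. For $h$ and $gh$ the eigenvalues
follow from Eqs.(\ref{gens}) and (\ref{signs}). For $sh$ the entries acting on
$\psi$ and $x$ are $(\qj,-\qk)$, $(-\qi,-\qj)$ on the left and $(1,\qi)$,
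$(-1,\qk)$ on the right. The first type has eigenvalues $1,1,-1,-1$ and the
second has $\pm i$ twice. For $gsh$ the two types change sides. On $y$ and $w$
both elements have determinant $-1$ and square to $z$, so their eigenvalues there
are $1,-1,\pm i$. As the table shows, the levels match in every case.

For a non-abelian group level matching need not be sufficient \cite{FV}; recent
discussions of when it is can be found in refs.\cite{FLT,DaiFreed}. For our group
it is, as we now show. Let $\alpha$ and $\beta$ be the sign characters of $D_4$
which are odd on just one generator, $s$ and $h$ respectively, and let $V$ be the
two-dimensional representation. We use two standard facts \cite{handel}.

First, $H^3(D_4,U(1))=H^4(D_4,{\mathbb Z})=Z_4\times Z_2^2$ is generated by the
second Chern class of $V$ and the squares of the first Chern classes of $\alpha$
and $\beta$. The class of $V$ restricts to a generator on $\langle sh\rangle$,
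where the other two vanish. Those two are detected on $\langle s\rangle$ and
$\langle h\rangle$. Second, $H^2(D_4,Z_2)$ has the basis
$\alpha^2,\beta^2,w_2(V)$. The last class is the only one which is non-zero on
$\langle z\rangle$, and the others are again detected on $\langle s\rangle$ and
$\langle h\rangle$.

Let $\xi$ be the sign character of the factor $Z_2$. By the K\"unneth formula
\be
\omega=\omega_0+\tfrac12\,e\,\xi+\tfrac12\,m\,\xi^3,\qquad
\omega_0\in H^3(D_4,U(1)),\quad e\in H^2(D_4,Z_2),\quad m\in Z_2 .
\ee
Level matching for $sh$, $s$ and $h$ gives $\omega_0=0$, and for $g$ it gives
$m=0$. For $gz$, $gs$ and $gh$ it then gives $e=0$. Hence $\omega=0$ and the
orbifold exists. The count which follows holds for any choice of discrete
torsion.

The untwisted Ramond ground states have $\ell_n=\tilde\ell_n=1$ for exactly one
$n\leq6$, all other factors in the vacuum, and $q,\tilde q=\pm\frac12$. For each
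$n$ the two doublets form a complexified quaternion $v$, which transforms as
$v\to u_nv\tilde u_n^{-1}$.

For $n=1$ the element $s$ acts trivially, while $h$ and $g$ impose $Q=2q$ and
$\tilde Q=2\tilde q$. This leaves the four states with
$(J_0,\tilde J_0)=(\pm\frac32,\pm\frac32)$. Both spectral flows therefore
survive, and Gepner's construction \cite{gepner} gives a supersymmetric heterotic
vacuum with an $E_6\otimes E_8'$ gauge symmetry.

For $n=2,3,4$ the elements $z$, $s'$, $s$ respectively act as $-1$, and nothing
survives. For $n=5,6$ the elements $s$ and $s'$ are the conjugations by $\qj$ and
$\qk$, which leave only $v=1$. Then $g$ imposes $q=\tilde q$, and $h$ identifies
$n=5$ with $n=6$. Two states remain, with charges $\pm(\frac12,\frac12)$. The
untwisted sector thus gives one generation and no antigeneration.

In the twisted sectors, the parts $(\psi,y,w)$ and $(x,\lambda)$ have separately
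invariant supercurrents. Their Ramond weights are therefore at least $\frac14$
and $\frac18$, and a ground state must saturate both bounds on both sides. On a
side where $\lambda$ is not twisted it already contributes $\frac18$, so the
factors 7 and 8 must have weight zero there. Fourteen of the fifteen sectors are
now excluded as follows.
\begin{itemize}
\item For $h$, $sh$, $s'h$ and $zh$, the fermion $\tilde\lambda$ is not twisted
and $\tilde u_8=\pm\qk$ contributes at least $\frac1{16}$.
\item For $g$ times these four elements, $\lambda$ is not twisted and
$u_8=\pm\qk$.
\item For $s$ and $s'$, $\lambda$ is not twisted and $u_7=\pm\qk$.
\item For $z$, neither $\lambda$ nor $\tilde\lambda$ is twisted, and
$u_7\tilde u_7=-1$ forces a doublet of the seventh factor on one side.
\item For $gs$, $gs'$ and $gz$, all of $u_1,\dots,u_6$ are imaginary, which gives
a weight of at least $\frac6{16}>\frac14$.
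\end{itemize}

This leaves the sector $g$. Its imaginary entries, $n=1,2,3,4,7,8$, already
contribute $\frac38$, so the factors 5 and 6 and $\lambda$ are in their vacua.
Each of the six twisted factors has one lowest state for each value of $\ell_n$.
The two states are distinguished by their left charge $m_n=\pm\frac14$ along the
axis of the twist. Since $\ell_1+\dots+\ell_4$ must be odd, there are
$8\times4=32$ ground states. The twist shifts $Q$ and $\tilde Q$ equally, so
sixteen of them have $J_0=\tilde J_0=\frac12$ and the other sixteen are their
conjugates.

These states have spin zero, so $g$ acts trivially on them. An entry which
anticommutes with that of $g$ reverses $m_n$. Thus $s$ and $s'$ reverse $m_7$,
$z$ reverses $m_3$, and the four elements of $D_4$ containing $\Pi$ reverse $m_8$.
The group $D_4$ therefore permutes the sixteen states freely, up to phases, and
leaves $16/8=2$ invariants. Altogether
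\be
n_{gen}=1+2=3,\qquad n_{agen}=0 .
\ee
{\em The orbifold defined by Eq.(\ref{gens}) is a $(2,2)$ vacuum with three
generations and no antigenerations.}

As a check, the same count for the subgroup $\langle g\rangle$ gives
$(15+16,7)=(31,7)$, one of the $Z_2\times Z_2$ orbifold spectra of ref.\cite{DW}.
The index of its twisted sector, 32, equals $I(g)=8\cdot4$, as modular invariance
demands. On that model $D_4$ behaves like a freely acting group, and reduces
$\chi$ from 48 to 6.

The gauge group is also easily found. For each $n\geq2$ there are two elements of
$\cal G$ which preserve the $n$th factor and have anticommuting entries $u_n$, so
none of its currents survives. For $n=1$ only $Q$ survives, and there is also $q$.
The twisted sectors contain no currents, because every non-trivial element acts
non-trivially on the right-moving currents. Hence the gauge group is
$U(1)\otimes E_6\otimes E_8'$.

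\bigskip

To conclude, we have given a necessary and sufficient condition for the
left--right symmetric $N=1$ models of complex fermions with the simplest $\w_1$ to
be superconformal. It reduces the one twist classification to two spectra at all
orders, and it excludes three generations for any number of symmetric twists. We
have not classified the models with other choices of $\w_1$, with extended
supersymmetry, or with pairs of asymmetric vectors.

The spectrum $(3,0)$ sought in ref.\cite{AS} nevertheless exists for free
fermions, once the boundary conditions are asymmetric and non-commuting. The
multiples of six found in earlier searches are therefore not a general property of
free field $(2,2)$ vacua. We do not know whether the new model is connected to a
Calabi--Yau manifold, and we have not addressed the breaking of $E_6$.

\section*{Table Captions}

\begin{description}
\item{\bf Table 1 } Level matching for the nine non-trivial conjugacy classes of
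${\cal G}=D_4\times Z_2$. The weights are those of the Neveu--Schwarz states
described in the text, in units of $\frac1{16}$. The five terms come from
$\psi$, $y$, $w$, $x$ and $\lambda$. The spin must be a multiple of $1/n$, where
$n$ is the order of the element.
\end{description}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|r|}\hline\hline
element & $n$ & $16L_0$ & $16\tilde L_0$ & spin\\ \hline
$s$   &2&$1+5+2+5+0$&$1+1+2+1+0$&$\frac12$\\
$z$   &2&$0+2+2+0+0$&$4+2+2+4+0$&$-\frac12$\\
$g$   &2&$2+2+0+2+2$&$2+2+0+2+2$&$0$\\
$gs$  &2&$2+2+2+2+2$&$2+2+2+2+2$&$0$\\
$gz$  &2&$2+2+2+2+2$&$2+2+2+2+2$&$0$\\
$h$   &2&$2+1+1+2+2$&$0+3+3+2+0$&$0$\\
$gh$  &2&$4+3+1+2+0$&$2+1+3+2+2$&$0$\\
$sh$  &4&$2+\frac32+\frac32+2+2$&$1+\frac32+\frac32+1+0$&$\frac14$\\
$gsh$ &4&$1+\frac32+\frac32+1+0$&$2+\frac32+\frac32+2+2$&$-\frac14$\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
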